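# An integral, three-dimensional extension of Manion's open-closed TQFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manion showed that exterior algebras of the first homology of surfaces form an open-closed TQFT over $\mathbb F_2$, valued in bimodules up to isomorphism. Over $\mathbb Z$ he obtained two partially defined theories. We construct the theory on all open-closed cobordisms, over any commutative ring, with local coefficients of any rank and with canonical, coherent gluing isomorphisms. We then extend it to 3-manifolds with corners. We also prove Manion's conjecture identifying his bimodules with those of the Geer–Young TQFT.

## 1. Introduction

### 1.1. Previous results

An open-closed cobordism $\Sigma:M_1\to M_2$ is a compact oriented surface whose boundary consists of disjoint compact 1-manifolds $M_1,M_2$ and a free part [LP]. Let $P_i$ contain one point of each component of $M_i$, and put $P=P_1\sqcup P_2$.

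Manion [M3] assigns $\mathbb Z[E]/(E^2)$ to an interval and $\mathbb Z\langle E,F\rangle/(E^2,F^2,EF+FE)$ to a circle. To $\Sigma$ he assigns a bimodule $\mathbf Z^P_{\delta,\pi}(\Sigma)$, which is $\Lambda H_1(\Sigma,P)$ with degree shifted by $\delta(\Sigma)$ and parity shifted by $\pi(\Sigma)$.

His main theorem [M3, Theorems 1.5 and 3.3] extends the interval gluing theorems of [M1, M2]. For a family of shifts $\delta_a$, $a\in\mathbb Q$, it says that composition corresponds to tensor product over $\mathbb F_2$. Over $\mathbb Z$ it says the same on two proper subcategories, with parities $\pi_{1/2}$ and $\pi_1$. The isomorphisms are built from chosen bases. The paper leaves open whether a parity function exists on all cobordisms, and it asks for a three-dimensional theory with corners (Remark 1.15).

More recently, Manion and Rutter [MR] extended the Frohman–Nicas and Florens–Massuyeau theories [FN, FM] to sutured 3-manifolds. Their symmetric monoidal functor is $(2+1)$-dimensional, is defined up to sign, and excludes closed surfaces. It does not involve gluing along 1-manifolds. Shende and Zhou [SZ] construct a categorified theory for gluing along intervals. Related non-semisimple TQFTs appear in [DR, CGPV, RW].

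### 1.2. New results

Fix a nonzero commutative ring $R$. Gradings are by $\mathbb Z$, with the Koszul sign rule. Manifolds are compact, oriented and PL. Each carries a local system $L$ of finitely generated free $R$-modules, and gluings and isomorphisms respect these systems. Each 1-manifold $M$ has a set $P_M$ of base points, one per component.

Let $A(M)$ be the algebra generated by

- elements $E_\phi$ of degree $-1$, linear in $\phi\in H_0(P_M;L)^*$, and
- elements $F_x$ of degree $1$, linear in $x\in H_1(M,P_M;L)$,

subject to
$$E_\phi^2=F_x^2=0,\qquad E_\phi F_x+F_xE_\phi=\phi(\partial x).$$
Then $A(M\sqcup M')=A(M)\otimes A(M')$. For $R=L=\mathbb Z$ these are Manion's algebras.

To include the setting of [MR], we allow $\Sigma$ to have a compact 1-submanifold $\Sigma^+$ of its free boundary, disjoint from $M_1\sqcup M_2$. Homology is taken relative to it. The setting of [M3] is $\Sigma^+=\varnothing$.

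**Theorem A.** Every $\Sigma:M_1\to M_2$ has a canonical graded $(A(M_2),A(M_1))$-bimodule $Z(\Sigma)$. It is functorial for isomorphisms, and isomorphisms isotopic relative to $M_1\sqcup M_2$ induce the same map. There are canonical degree-zero bimodule isomorphisms
$$\mu:Z(\Sigma')\otimes_{A(M_2)}Z(\Sigma)\to Z(\Sigma'\circ\Sigma),$$
$$A(M)\to Z(M\times I),\qquad Z(\Sigma')\otimes Z(\Sigma)\to Z(\Sigma'\sqcup\Sigma).$$
They are natural, satisfy the associativity, unit and symmetry axioms, and are compatible with one another.

These are the data of a symmetric monoidal double functor. By [WS], they give a symmetric monoidal pseudofunctor from the bicategory of open-closed cobordisms and mapping classes to that of graded algebras and bimodules.

**Corollary 1.** Let $b(\Sigma)$ be the number of components of $\Sigma$ disjoint from $M_1\sqcup M_2$, and put
$$\pi(\Sigma)=|P_1|+b(\Sigma)\pmod 2 .$$
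For every $a$, Manion's bimodules $\mathbf Z^P_{\delta_a,\pi}$ define a symmetric monoidal functor over $\mathbb Z$ on the whole open-closed cobordism category. No parity function that ignores the incoming/outgoing labels has this property.

Now let $\Sigma_0,\Sigma_1:M_1\to M_2$. A *3-cobordism* $W:\Sigma_0\Rightarrow\Sigma_1$ is a 3-manifold with corners whose boundary consists of $\Sigma_0$, $\Sigma_1$, the wall $(M_1\sqcup M_2)\times I$, and a free part. The free part contains a specified compact subsurface $W^+$, disjoint from the wall, with $W^+\cap\Sigma_i=\Sigma_i^+$. Call $W$ *admissible* if

- every component meets $\Sigma_0\cup W^+$, and
- every component has a boundary point outside $\Sigma_1\cup W^+$.

If $W^+=\varnothing$, this just says that every component meets $\Sigma_0$. Both kinds of gluing preserve admissibility. All the sutured cobordisms of [MR] are admissible, with $M_1=M_2=\varnothing$. Let
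$$D(W)=\operatorname{Det}C_*(W,\Sigma_1\cup W^+;L)$$
be the graded determinant line.

**Theorem B.** Every admissible $W:\Sigma_0\Rightarrow\Sigma_1$ has a canonical degree-zero bimodule map
$$Z(W):D(W)\otimes Z(\Sigma_0)\to Z(\Sigma_1).$$
The line $D$ is canonically multiplicative under gluing and disjoint union, and the following identities hold exactly.

1. Gluing along a surface gives $Z(W'\cup_{\Sigma_1}W)=Z(W')\circ(1\otimes Z(W))$.
2. Gluing along a wall gives $Z(W'\cup_{M_2\times I}W)=Z(W')\otimes_{A(M_2)}Z(W)$ under $\mu$. Likewise $Z(W'\sqcup W)=Z(W')\otimes Z(W)$.
3. For the mapping cylinder of an isomorphism $f$, we have $D(W)=R$ and $Z(W)=Z(f)$.

Thus $Z$ is a non-compact $(1+1+1)$-dimensional open-closed TQFT with anomaly line $D$. For $R=L=\mathbb Z$, a homology orientation of $(W,\Sigma_1\cup W^+)$ trivializes $D(W)$. Some admissibility condition is necessary (§4.3).

**Theorem C** (Conjecture 1.14 of [M3]). Let $\Sigma:M_1\to M_2$ be a zero-decorated cobordism between closed 1-manifolds, without free boundary, each of whose components meets $M_1$. Then the bimodule assigned to $\Sigma$ by the extended Geer–Young TQFT satisfies
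$$\mathbf Z^{GY}_{\rm ext}(\Sigma)\cong \mathbf Z^P_{\delta_{1/2},\pi_{1/2}}(\Sigma)\otimes\mathbb C$$
as a graded super bimodule.

We do not extend the theory to points, and we do not compare our maps for 3-manifolds with those of Geer–Young.

**Sources of ideas.** Formula (1) below is a relative form of Lescop's Alexander function [Le], which also underlies [FM]. Exterior Hopf algebras were related to torsion by Kerler [Ke] and López Neumann [LN]. Determinant-line normalizations of the state spaces occur in Mikhaylov's work [Mi].

## 2. A transfer map for exterior algebras

### 2.1. Contractions and determinants

"Finite projective" means finitely generated projective of constant rank. In $\Lambda H$, the module $H$ has degree $1$. A functional $\phi$ on $H$ gives an odd derivation $\iota_\phi$ of degree $-1$. Put $\iota_{\phi_1\cdots\phi_n}=\iota_{\phi_1}\cdots\iota_{\phi_n}$ and $e_x=x\wedge-$. Then
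$$\iota_\phi e_x+e_x\iota_\phi=\phi(x).$$
For $N$ finite projective of rank $n$, let $\det N=\Lambda^nN$ in degree $n$, and let $\det N^*=\Lambda^nN^*$ in degree $-n$.

**Lemma 2.** Let $0\to H'\to H\to N\to0$ be exact, with $N$ finite projective. Then $\nu\otimes\omega\mapsto\iota_\nu\omega$ induces an isomorphism
$$\det N^*\otimes\Big(\Lambda H\Big/\sum_{\phi\in N^*}\iota_\phi\Lambda H\Big)\to\Lambda H'.$$

*Proof.* A splitting gives $\Lambda H=\Lambda N\otimes\Lambda H'$, with the contractions acting on the first factor. Their images span $\Lambda^{<n}N\otimes\Lambda H'$, as one checks after localizing so that $N$ is free. The contraction pairing $\det N^*\otimes\det N\to R$ is an isomorphism. ∎

We use the Knudsen–Mumford determinant [KM, Chapter I]. It assigns a graded line $\operatorname{Det}C$ to each perfect complex, functorially for isomorphisms in the derived category. A short exact sequence $0\to C'\to C\to C''\to0$ gives an isomorphism
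$$\operatorname{Det}C'\otimes\operatorname{Det}C''\cong\operatorname{Det}C,$$
which we write as a product. This product is natural and is compatible with $3\times3$ diagrams of short exact sequences, with Koszul signs.

Write $N[k]$ for $N$ placed in homological degree $k$. We have $\operatorname{Det}N[2]=\det N$. The acyclic complex $[N\xrightarrow{1}N]$ in degrees $2,1$ gives a pairing $\operatorname{Det}N[1]\otimes\det N\cong R$. We identify $\operatorname{Det}N[1]$ with $\det N^*$ so that this becomes the contraction pairing. Both pairings are multiplicative in direct sums. Hence, for complexes of finite projectives in degrees $2,1$, the product on determinants is the termwise exterior product, with Koszul signs.

### 2.2. The transfer

Let $B\subset C$ be nonnegatively graded complexes with $H_0(B)=H_0(C)=0$. Call the pair *good* if $C/B$ is quasi-isomorphic to a complex $[K\to N]$ of finite projectives in degrees $2,1$.

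A *model* is a complex $\widetilde C\supset B$ whose quotient by $B$ is such a complex $[K\to N]$, together with a quasi-isomorphism $\widetilde C\to C$ extending $B\to C$. Models exist: pull back $C\to C/B$ along a quasi-isomorphism $[K\to N]\to C/B$. Using a mapping cylinder, the same argument gives a model for any chain map whose cone has this form up to quasi-isomorphism.

Given a model, let $G$ be the first homology of the preimage of $N[1]$ in $\widetilde C$. There are exact sequences
$$0\to H_1(B)\to G\to N\to0,\qquad K\xrightarrow{r}G\to H_1(C)\to0,$$
and $\operatorname{Det}(C/B)=\det N^*\otimes\det K$. Define
$$\tau_{C/B}:\operatorname{Det}(C/B)\otimes\Lambda H_1(C)\to\Lambda H_1(B)$$
by
$$\tau_{C/B}(\nu\otimes\kappa\otimes\omega)=\iota_\nu\big(r(\kappa)\wedge\tilde\omega\big),\tag{1}$$
where $\tilde\omega\in\Lambda G$ lifts $\omega$. The lift does not matter, because $r(\kappa)\wedge r(K)=0$. The value lies in $\Lambda H_1(B)$ by Lemma 2.

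**Proposition 3.** The map $\tau=\tau_{C/B}$ is independent of the model and has the following properties.

**(T1)** For $x\in H_1(B)$ and $\phi\in H_1(C)^*$,
$$\tau(\lambda\otimes e_x\omega)=(-1)^{|\lambda|}e_x\tau(\lambda\otimes\omega),\qquad \tau(\lambda\otimes\iota_\phi\omega)=(-1)^{|\lambda|}\iota_{\phi|B}\,\tau(\lambda\otimes\omega).$$

**(T2)** If a map of good pairs $f:(C,B)\to(C',B')$ is a quasi-isomorphism on quotients, then
$$\tau_{C'/B'}\circ(\operatorname{Det}f\otimes\Lambda f_*)=\Lambda f_*\circ\tau_{C/B}.$$

**(T3)** If $B\subset B'$ and $B'\subset C$ are good, then so is $B\subset C$, and
$$\tau_{C/B}=\tau_{B'/B}\circ(1\otimes\tau_{C/B'}).$$

**(T4)** The transfer of a direct sum of good pairs is the tensor product of their transfers.

*Proof.* First suppose that a model is enlarged by a direct summand $J=[N'\xrightarrow{1}N']$ in degrees $2,1$. Then $G$ becomes $G\oplus N'$, and we may keep the lift $\tilde\omega$ in $\Lambda G$. Formula (1) acquires the factor $\iota_{\nu'}\kappa'$, where $\nu'\otimes\kappa'\in\operatorname{Det}J$. This is the canonical trivialization of $\operatorname{Det}J$, so $\tau$ is unchanged.

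Now let $q:\widetilde C\to C$ and $q':\widetilde C'\to C$ be any two models. Since $\widetilde C/B$ is a bounded complex of projectives, the usual lifting lemma gives $g:\widetilde C\to\widetilde C'$, equal to the identity on $B$, with $q'g$ homotopic to $q$ relative to $B$. Such a homotopy changes neither the map on homology nor the map on determinants. So assume $q=q'g$.

Write $\widetilde C'/B=[K'\to N']$ and let $J=[K'\xrightarrow1K']$. Lifting $K'$ to $\widetilde C'_2$ defines a chain map $J\to\widetilde C'$. The resulting quasi-isomorphism $\widetilde C\oplus J\to\widetilde C'$ is surjective, since $N'=g(N)+\partial K'$.

Its kernel $J'$ is identified with the kernel of $(\widetilde C/B)\oplus J\to\widetilde C'/B$. This last map is a surjective quasi-isomorphism of bounded complexes of projectives, so it splits. Hence $J'$ is an acyclic complex of finite projectives in degrees $2,1$, and $\widetilde C\oplus J$ has a retraction onto $J'$ that kills $B$. Therefore
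$$\widetilde C\oplus J\cong\widetilde C'\oplus J'$$
as models. Independence follows from the first paragraph.

For (T1), note that $x$ maps to zero in $N$ and that $\phi$ vanishes on $r(K)$. Both operators therefore supercommute with the two operations in (1).

For (T2), push out a model along $B\to B'$. By the five lemma this is a model for $(C',B')$, with the same $K$ and $N$, and (1) is natural. For (T4), take the direct sum of models.

For (T3), choose a model $\widetilde B'$ of $B\to B'$, and then a model $\widetilde C$ of $\widetilde B'\to C$. Then $\widetilde C$ is also a model over $B$. By (T2), we may replace $B',C$ by these models. Use subscripts $1$ and $2$ for the data of the two steps. Then $N$ is an extension of $N_2$ by $N_1$, and likewise for $K$. Moreover
$$G_1=\ker(G\to N_2),\qquad G_2=G/r(K_1).$$
The composite transfer can thus be computed in $\Lambda G$, where it equals
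$$\iota_{\nu_1}\big(r(\kappa_1)\wedge\iota_{\nu_2}(r(\kappa_2)\wedge\tilde\omega)\big)=(-1)^{|\kappa_1||\nu_2|}\,\iota_{\nu_1\nu_2}\big(r(\kappa_1\kappa_2)\wedge\tilde\omega\big).$$
The equality holds because $r(K_1)\subset G_1$. The sign is exactly the Koszul sign in the product $(\nu_1\otimes\kappa_1)(\nu_2\otimes\kappa_2)$. ∎

## 3. The bimodules and Theorem A

### 3.1. Construction

We will need bimodules for 3-manifolds as well as surfaces, so we work more generally.

A *space* $X:M_1\to M_2$ is a finite CW complex with pairwise disjoint subcomplexes $M_1,M_2,X^+$ and a local system extending those on the $M_i$. The CW structure is not part of the data. A *map* $X\to X'$ is continuous, sends $X^+$ into $X'^+$, is covered by a fibrewise isomorphism of local systems, and is the identity over $M_1\sqcup M_2$. Write $C(X)=C_*(X,X^+;L)$ for singular chains.

Let $Q$ be a finite set with a map to $X$, not necessarily injective, and put $L_Q=\bigoplus_{q\in Q}L_q$. Form $C(X,Q)$ by adjoining $L_Q$ to $C(X)$ in degree $1$, with differential $v\mapsto-v\in C_0(X)$. Put $H(X,Q)=H_1(C(X,Q))$. Projection gives a map
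$$\partial:H(X,Q)\to L_Q,$$
through which $L_Q^*$ acts by contractions on $\Lambda H(X,Q)$. If $Q\subset X\setminus X^+$, then $H(X,Q)=H_1(X,X^+\cup Q;L)$, and $\partial$ is the $Q$-component of the usual boundary.

Call a finite set $S\to X$ *ample* if $P$, $X^+$ and the image of $S$ together meet every component of $X$. Then $H_0(C(X,P\sqcup S))=0$. Define
$$Z_S(X)=\det L_{P_1\sqcup S}^*\otimes\frac{\Lambda H(X,P\sqcup S)}{\sum_{\phi\in L_S^*}\operatorname{im}\iota_\phi}.\tag{2}$$
The operators $\iota_\phi$ and $e_x$ pass the determinant factor with the Koszul sign. For generators of $A(M_2)$ on the left and of $A(M_1)$ on the right, set
$$E_\phi z=\iota_\phi z,\quad F_xz=e_xz,\qquad zE_\phi=-(-1)^{|z|}\iota_\phi z,\quad zF_x=(-1)^{|z|}e_xz.\tag{3}$$
If $x$ comes from $M_i$, then $\partial x$ is supported on $P_i$. So the relation $\iota_\phi e_x+e_x\iota_\phi=\phi(\partial x)$ shows that these operators descend to the quotient and define a bimodule.

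If $S$ is ample and $T\to X$ is any finite set, the sequence
$$0\to H(X,P\sqcup S)\to H(X,P\sqcup S\sqcup T)\to L_T\to0$$
is exact. Lemma 2 gives a bimodule isomorphism
$$\rho:Z_{S\sqcup T}(X)\to Z_S(X),\qquad \alpha\nu\otimes\omega\mapsto\alpha\otimes\iota_\nu\omega\qquad(\nu\in\det L_T^*).\tag{4}$$
Here we use that $\iota_\nu$ supercommutes with the contractions at $S$ and with the operators $\iota_\phi,e_x$ in (3).

The maps $\rho$ are transitive. Two ample sets $S,S'$ are compared through $S\sqcup S'$. These comparisons satisfy the cocycle condition, as one sees in $S\sqcup S'\sqcup S''$. The $Z_S(X)$ are thus canonically identified, and we write $Z(X)$ for their common value.

Call a map $f:X\to X'$ *full* if $f(X)\cup X'^+$ meets every component of $X'$. A full map carries ample sets to ample sets. The induced maps $Z_S(X)\to Z_S(X')$ commute with (3) and (4). They give a bimodule map
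$$f_*:Z(X)\to Z(X'),$$
functorial in $f$. If $C(X)\to C(X')$ is a quasi-isomorphism, then $f_*$ is an isomorphism by the five lemma.

Homotopic full maps induce the same map. Indeed, a homotopy factors through the space obtained from $X\times I$ by collapsing $(M_1\sqcup M_2)\times I$ onto $M_1\sqcup M_2$. Both inclusions of $X$ into this space induce the inverse of the map induced by the projection to $X$.

### 3.2. Gluing

Let $X:M_1\to M_2$ and $X':M_2\to M_3$ have ample sets $S$ and $S'$. Then $S''=S'\sqcup P_2\sqcup S$ is ample for $X''=X'\cup_{M_2}X$. Write $H,H',H''$ for the three homology modules occurring in (2). Define
$$\mu\big((\alpha'\otimes\omega')\otimes(\alpha\otimes\omega)\big)=(-1)^{|\omega'||\alpha|}\,\alpha'\alpha\otimes(\omega'\wedge\omega).\tag{5}$$
The determinant factors match, because $(P_2\sqcup S')\sqcup(P_1\sqcup S)=P_1\sqcup S''$.

**Proposition 4.** Formula (5) gives a bimodule isomorphism $Z(X')\otimes_{A(M_2)}Z(X)\to Z(X'')$, natural for full maps.

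*Proof.* Since $H_0(M_2,P_2;L)=0$, Mayer–Vietoris gives an exact sequence
$$H_1(M_2,P_2;L)\xrightarrow{x\mapsto(x,-x)}H'\oplus H\to H''\to0.\tag{6}$$
Identify $\Lambda H'\otimes\Lambda H$ with $\Lambda(H'\oplus H)$. By (3), the relations defining the tensor product over $A(M_2)$ are spanned by
$$z'F_x\otimes z-z'\otimes F_xz=(-1)^{|z'|}e_{(x,-x)}(z'\otimes z),$$
$$z'E_\phi\otimes z-z'\otimes E_\phi z=-(-1)^{|z'|}\iota_{(\phi,\phi)}(z'\otimes z).$$
By (6), dividing by the first family turns $\Lambda(H'\oplus H)$ into $\Lambda H''$. The functional $(\phi,\phi)$ is the pullback of $\phi\circ\partial$ on $H''$, so the second family divides by the contractions at $P_2$. Adding the contractions at $S$ and $S'$ gives exactly $Z_{S''}(X'')$.

The Leibniz rule shows that (5) commutes with the outer actions and with (4). Naturality for full maps is immediate from the formula. ∎

Formula (5) also defines the isomorphism for disjoint unions, where $H''=H'\oplus H$. Any composite of these two kinds of maps multiplies all the determinant factors and all the exterior factors, with Koszul signs. These products are associative and graded commutative. This proves associativity, symmetry, and the compatibility of gluing with disjoint union.

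### 3.3. Units

Consider $M\times I$, and let $n$ be the rank of $L_{P_M}$. For $v\in L_{P_M}$, let $\gamma_v$ be the class on $P_M\times I$ with $\partial\gamma_v=v^{\rm in}-v^{\rm out}$. Then
$$H(M\times I,P)=H_1(M,P_M;L)^{\rm out}\oplus\{\gamma_v\},\qquad x^{\rm in}-x^{\rm out}=\gamma_{\partial x}.$$
Let $\gamma$ be the product of the $\gamma_v$ over a basis. Choose $\nu\in\det L^*_{P_M}$, placed at the incoming end, with $\iota_\nu\gamma=1$. The element
$$u_M=\nu\otimes\gamma$$
has degree zero and is independent of the basis. It satisfies $u_{M\sqcup M'}=u_M\otimes u_{M'}$.

On the $\gamma_v$, the incoming and outgoing contractions are negatives of each other. Hence $E_\phi u_M=u_ME_\phi$. Since $\gamma_{\partial x}\wedge\gamma=0$, also $F_xu_M=u_MF_x$. Therefore $y\mapsto yu_M$ is a bimodule map $A(M)\to Z(M\times I)$. In the sequence
$$\Lambda H_1(M,P_M;L)\otimes\Lambda L_{P_M}^*\to A(M)\to Z(M\times I),$$
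the first map is onto by the defining relations, and the composite is bijective by the displayed splitting. So the second map is an isomorphism.

It remains to check the unit axioms. Let $c$ collapse a cylinder attached to $X$. For surfaces, $c$ is homotopic to the collar homeomorphism. We must show
$$c_*\mu(u_{M_2}\otimes z)=z=c_*\mu(z\otimes u_{M_1}).$$
After collapsing, the base points of the cylinder occur twice: as boundary points and as auxiliary points. Write $\nu_{\rm bd}$ and $\nu_{\rm aux}$ for the two copies of $\nu$. Moving the endpoints of a class from the auxiliary copy to the boundary copy changes it by some $\gamma_v$, which is killed by multiplication with $\gamma$. So below we may take $\omega$ to have no endpoints on the auxiliary copy.

For $z=\alpha\otimes\omega$, the left-hand expression is $\alpha\nu_{\rm aux}\otimes\gamma\wedge\omega$. The map (4) sends this to $z$.

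For the right-hand expression, write $\alpha=\alpha'\nu_{\rm bd}$. We obtain $\alpha'\nu_{\rm aux}\nu_{\rm bd}\otimes\gamma\wedge\omega$. Interchanging the two copies of $\nu$ gives the sign $(-1)^n$. The auxiliary points now come from the outgoing end of the cylinder, so $\iota_{\nu_{\rm aux}}\gamma=(-1)^n$. The signs cancel, and (4) again gives $z$. This proves Theorem A. ∎

### 3.4. The pair of pants

Let $L$ have rank one. A circle with monodromy $t$ has algebra
$$A_t=R\langle E,F\rangle/(E^2,\ F^2,\ EF+FE-(t-1)).$$
If $t=k^2$ and $q-q^{-1}$ is invertible, rescaling $F$ gives the $U_q(\mathfrak{gl}(1|1))$ relation $EF+FE=(k-k^{-1})/(q-q^{-1})$. Compare [M3, Remark 1.9].

Let $m:S^1\sqcup S^1\to S^1$ be the pair of pants, with incoming loops $x_1,x_2$ of monodromies $t_1,t_2$. Choose arcs $\gamma_1,\gamma_2$ from the outgoing base point to the incoming ones so that the outgoing loop is homotopic to $\gamma_1x_1\gamma_1^{-1}\gamma_2x_2\gamma_2^{-1}$. Trivialize $L$ along the arcs. Then $H(m,P)$ is free on $x_1,x_2,\gamma_1,\gamma_2$, and the outgoing class is $x_1+t_1x_2$ modulo the arcs.

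As in §3.3, the degree-zero element $u=\nu\otimes\gamma_1\wedge\gamma_2$ freely generates $Z(m)$ as a right $A_{t_1}\otimes A_{t_2}$-module. Formula (3) gives
$$Eu=u(E\otimes1+1\otimes E),\qquad Fu=u(F\otimes1+t_1\otimes F).\tag{7}$$

## 4. Three-manifolds

### 4.1. Wrong-way maps

Let $j:Y\subset X$ be an inclusion of spaces from $M_1$ to $M_2$, with $Y$ a subcomplex and $Y^+=Y\cap X^+$. Call it *short* if $C(X)/C(Y)$ is quasi-isomorphic to a complex of finite projectives in degrees $0,1,2$. Put $D(X,Y)=\operatorname{Det}(C(X)/C(Y))$.

**Proposition 5.** Every short inclusion has a canonical bimodule map $j^!:D(X,Y)\otimes Z(X)\to Z(Y)$ with the following properties.

**(J1)** We have $\mathrm{id}^!=\mathrm{id}$ and $(j_2j_1)^!=j_1^!\circ(1\otimes j_2^!)$.

**(J2)** Let $f:(X,Y)\to(X',Y')$ be a map of short pairs. Suppose that $f$ and $f|_Y$ are full and that $f$ is a quasi-isomorphism on relative chains. Then $j'^!\circ(\operatorname{Det}f\otimes f_*)=(f|_Y)_*\circ j^!$.

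**(J3)** The maps $j^!$ commute with $\mu$ and with disjoint union.

*Proof.* Choose $S$ ample for $Y$, and choose $T\to X$ so that $S\sqcup T$ is ample for $X$. Put
$$B=C(Y,P\sqcup S)\subset C=C(X,P\sqcup S\sqcup T).$$
There is an exact sequence
$$0\to C(X)/C(Y)\to C/B\to L_T[1]\to0.\tag{8}$$
So $C/B$ is represented by a complex of finite projectives in degrees $0,1,2$. Its $H_0$ vanishes, so the last differential is split surjective and the degree-zero term can be cancelled. Thus $B\subset C$ is good. By (8), $\operatorname{Det}(C/B)=D(X,Y)\otimes\det L_T^*$.

For $\alpha\in\det L^*_{P_1\sqcup S}$ and $\nu\in\det L_T^*$, set
$$j^!_{S,T}(\lambda\otimes\alpha\nu\otimes\omega)=(-1)^{|\lambda||\alpha|}\,\alpha\otimes\tau_{C/B}(\lambda\nu\otimes\omega).\tag{9}$$
Functionals supported on $T$ vanish on $H_1(B)$. By (T1), formula (9) therefore kills the images of the contractions at $T$. Also by (T1), it intertwines the contractions at $S$ and the actions (3). So it defines a bimodule map $D(X,Y)\otimes Z_{S\sqcup T}(X)\to Z_S(Y)$.

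For successive short inclusions, the three sequences (8) form a $3\times3$ diagram. It gives
$$(\lambda_1\nu_1)(\lambda_2\nu_2)=(-1)^{|\nu_1||\lambda_2|}(\lambda_1\lambda_2)(\nu_1\nu_2).$$
Together with (T3), this yields
$$(j_2j_1)^!_{S,\,T_1\sqcup T_2}=(j_1)^!_{S,T_1}\circ\big(1\otimes(j_2)^!_{S\sqcup T_1,\,T_2}\big).\tag{10}$$

For $j=\mathrm{id}$, formula (9) is the map $\rho$ of (4). Taking $j_2=\mathrm{id}$ in (10) shows that enlarging $T$ does not change $j^!$. Taking $j_1=\mathrm{id}$ then shows the same for enlarging $S$. Any two choices have a common enlargement. So $j^!$ is canonical, and (J1) holds.

For (J2), use the same sets $S,T$ for both pairs and apply (T2).

For (J3), take short pairs $(X',Y')$ and $(X,Y)$ with choices $(S',T')$ and $(S,T)$. For the glued pair use $(S'\sqcup P_2\sqcup S,\ T'\sqcup T)$, and call the resulting complexes $B''\subset C''$. The map
$$(C'\oplus C,\ B'\oplus B)\to(C'',B'')$$
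is a quasi-isomorphism on quotients by excision, since $M_2$ lies in both $Y$ and $Y'$. It respects (8) and induces the products in (5). Apply (T4) and (T2). Disjoint union requires only (T4). ∎

### 4.2. Proof of Theorem B

Collapse the wall of $W$ onto $M_1\sqcup M_2$, obtaining a space $\overline W:M_1\to M_2$. The collapse is a homotopy equivalence, and there are inclusions
$$\Sigma_0\xrightarrow{\ i\ }\overline W\xleftarrow{\ j\ }\Sigma_1.$$
The first admissibility condition says that $i$ is full.

The second implies that $j$ is short. To see this, triangulate $W$ with $\Sigma_1\cup W^+$ as a subcomplex. Each component has a boundary triangle outside this subcomplex. Starting from that triangle, collapse all tetrahedra along a spanning tree of the dual graph. What remains is a 2-complex containing $\Sigma_1\cup W^+$.

By excision, $D(\overline W,\Sigma_1)=D(W)$. Define
$$Z(W)=j^!\circ(1\otimes i_*).$$

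*Property 1.* Let $W':\Sigma_1\Rightarrow\Sigma_2$ have inclusions $i',j'$. Let $f$ and $g$ be the inclusions of $\overline W$ and $\overline W'$ into $V=\overline W'\cup_{\Sigma_1}\overline W$. The map of pairs
$$f:(\overline W,\Sigma_1)\to(V,\overline W')$$
is an excision. Hence $g$ is short, and the triple $(V,\overline W',\Sigma_2)$ gives $D(V,\Sigma_2)=D(W')\otimes D(W)$.

Both $f$ and $f|_{\Sigma_1}=i'$ are full, because $W'$ is admissible. Omitting identity maps of lines, (J2) gives $i'_*j^!=g^!f_*$. By (J1),
$$Z(W')Z(W)=j'^!\,i'_*\,j^!\,i_*=j'^!g^!f_*i_*=(gj')^!(fi)_*=Z(W'\cup_{\Sigma_1}W).$$

*Property 2.* Gluing along the wall corresponds to forming $\overline W'\cup_{M_2}\overline W$. Pushforwards commute with $\mu$ by Proposition 4, and wrong-way maps commute with $\mu$ by (J3). The same argument applies to disjoint unions.

*Property 3.* For a mapping cylinder, $j$ is a homotopy equivalence, so $D(W)=R$. Applying (J2) to $(\Sigma_1,\Sigma_1)\to(\overline W,\Sigma_1)$ gives $j^!j_*=\mathrm{id}$. Since $i$ is homotopic to $jf$, we get $Z(W)=f_*$. ∎

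### 4.3. Values, and the need for admissibility

**Knots.** Let $W:T^2\Rightarrow\varnothing$ be the exterior of a knot in $S^3$. Take $R=\mathbb Z[t^{\pm1}]$, with the meridian having monodromy $t$. A Wirtinger presentation with one relation omitted gives a model $[R^{n-1}\to R^n]$ of $0\subset C(W,\mathrm{pt})$. Evaluated on a meridian generator, (1) is the corresponding maximal minor of the Fox matrix, up to sign. So $Z(W)$ sends the meridian class to the Alexander polynomial, up to the unit determined by trivializing the lines.

**Sutured cobordisms.** For the cobordisms of [MR], the empty set is ample and $Z(\Sigma)=\Lambda H_1(\Sigma,\Sigma^+;L)$. With lines suppressed, (T1) and (T3) give
$$\tau_{C(\Sigma_1)/0}\big(Z(W)(x)\wedge y\big)=\tau_{C(W)/0}(i_*x\wedge j_*y).$$
The transfer on the left takes the top-degree coefficient, and the one on the right is the Alexander function. This is the formula defining the Alexander functor of [FM], whose sutured version is studied in [MR].

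**The ball cannot be included.** Take $L=R$, and let $W:S^2\sqcup S^2\Rightarrow S^2$ be $S^3$ minus three balls. Choose one auxiliary point on each incoming sphere. An arc $\gamma$ between them satisfies $\iota_\phi\gamma=1$ for a suitable $\phi$. Hence $i_*=0$ and $Z(W)=0$.

Filling one incoming sphere gives the identity cobordism of $S^2$, and $Z(S^2)\ne0$. So no map assigned to the ball $\varnothing\Rightarrow S^2$ can satisfy properties 1–3. The same obstruction is used in [CGPV].

## 5. Manion's bimodules

### 5.1. Proof of Corollary 1

Take $R=L=\mathbb Z$ and $\Sigma^+=\varnothing$. Let $S$ consist of one point on each component missing $P$. Then $H(\Sigma,P\sqcup S)=H_1(\Sigma,P)$, and the contractions at $S$ vanish.

The actions (3) are left contraction and left multiplication for outgoing components, and right contraction and right multiplication for incoming components. These are the actions of [M3, Definitions 2.2 and 2.4]. Hence
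$$Z(\Sigma)\cong\mathbf Z^P_{d,\,d\bmod2}(\Sigma),\qquad d(\Sigma)=-|P_1|-b(\Sigma).$$

Let $h$ be the rank of $H_1(\Sigma,M_1\sqcup M_2)$. Let $b'$ be the number of components without free boundary, and let $k$ be the number of intervals in $M_1\sqcup M_2$. Manion's shift [M3, equation (1)] can be written
$$\delta_a=a\,(b-h+b'+k/2)-b-|P|/2.$$
Since $b-h+b'=\chi(\Sigma,M_1\sqcup M_2)=\chi(\Sigma)-k$, we obtain
$$\delta_a-d=a\big(\chi(\Sigma)-k/2\big)+\big(|P_1|-|P_2|\big)/2.\tag{11}$$
The right side is additive under composition and disjoint union, and it vanishes on permutation cylinders. Shifting degrees by it therefore preserves the isomorphisms of Theorem A. This proves the first assertion.

Where $\delta_j$ is integral, we may also shift parity by $\delta_j-d$. For $j=1/2,1$, this recovers the integral part of [M3, Theorem 3.3]. Reduction modulo 2 recovers [M3, Theorem 1.5].

For the second assertion, let $\pi'$ be any parity function giving a symmetric monoidal functor. Comparing the parities of lowest-degree parts shows that $\sigma=\pi'-d$ is additive modulo 2 under composition and disjoint union.

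Let $m_o,\Delta_o,\eta_o,\varepsilon_o,s$ be the open product, coproduct, unit, counit and swap. Let $\eta:\varnothing\to S^1$ and $\varepsilon:S^1\to\varnothing$ be the discs, and let $z:S^1\to I$ and $z^*:I\to S^1$ be the zippers. The unit and counit laws, and the relation $s(\eta_o\sqcup\eta_o)=\eta_o\sqcup\eta_o$, give
$$\sigma(m_o)=-\sigma(\eta_o),\qquad\sigma(\Delta_o)=-\sigma(\varepsilon_o),\qquad\sigma(s)=0.$$
We also have $z\eta=\eta_o$, $\varepsilon z^*=\varepsilon_o$, and the Cardy relation $zz^*=m_os\Delta_o$ [LP]. Hence
$$\sigma(\eta)+\sigma(\varepsilon)=2\sigma(\eta_o)+2\sigma(\varepsilon_o)=0.$$
Since $d(\eta)=0$ and $d(\varepsilon)=-1$, we conclude that $\pi'(\eta)\neq\pi'(\varepsilon)$. These two cobordisms differ only in their labels. ∎

### 5.2. Proof of Theorem C

We use the setting of [M3, §1]. Let $U=\mathbb C\langle E,F\rangle/(E^2,F^2,EF+FE)$, with $E,F$ odd and primitive. Modules are graded by $\mathbb Z\times\mathbb Z\times\mathbb Z/2$. The second factor is our degree and the third is parity. The first is zero on $U$ and on Manion's bimodules.

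We need the following results of De Renzi, applied to the relative modular category $\mathcal D^{q,\rm int}$ of [GY] as in [M3].

- **(D1)** $\mathbf Z^{GY}_{\rm ext}$ is a symmetric monoidal 2-functor from admissible decorated cobordisms to complete graded linear categories [DR, main theorem]. A zero-decorated surface is admissible when each component meets the incoming boundary [DR, §2.3].
- **(D2)** The zero-decorated circle is sent to the graded category of finite-dimensional projective $U$-modules [DR, §7.1].
- **(D3)** Under this identification, the disc $\varepsilon:S^1\to\varnothing$ gives the graded Hom functor $\operatorname{Hom}_U(\mathbb C,-)$ [DR, §7.2]. The pants $m$ give the tensor product [DR, Proposition 7.3].

Let $\mathrm{Cob}$ be the category of closed 1-manifolds and cobordisms without free boundary. Let $\mathrm{Cob}^{\rm in}$ be the subcategory in which every component has incoming boundary. Let $\mathrm{Bim}$ be the symmetric monoidal category of graded superalgebras and isomorphism classes of bimodules.

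A graded linear functor on finitely generated projective $U^{\otimes p}$-modules is isomorphic to tensoring with its value on $U^{\otimes p}$. For the functor assigned to $\Sigma$, this value is by definition the bimodule $\mathbf Z^{GY}_{\rm ext}(\Sigma)$. Its isomorphism class does not depend on the auxiliary Lagrangian or base points, because mapping cylinders are invertible 2-morphisms. So (D1) and (D2) give a symmetric monoidal functor
$$\Phi:\mathrm{Cob}^{\rm in}\to\mathrm{Bim},\qquad \Phi(S^1)=U.$$

By (11), $\delta_{1/2}$ is integral on $\mathrm{Cob}$. By §5.1,
$$\Psi=\mathbf Z^P_{\delta_{1/2},\pi_{1/2}}\otimes\mathbb C$$
is a symmetric monoidal functor on all of $\mathrm{Cob}$, with $\Psi(S^1)=U$. We compare $\Phi$ and $\Psi$ on generators.

*The disc.* By (D3), $\Phi(\varepsilon)=\operatorname{Hom}_U(\mathbb C,U)=\mathbb C\cdot EF$. This is the trivial module, even and of degree zero. Since $\delta_{1/2}(\varepsilon)=0$, it equals $\Psi(\varepsilon)$.

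*The pants.* By (D3), $\Phi(m)$ is $U\otimes U$, with the regular right action and the left action given by the coproduct. We have $\delta_{1/2}(m)=-2=d(m)$. So (7) with $t_1=t_2=1$ gives $\Psi(m)=\Phi(m)$; see also [M3, Proposition 2.7].

*The reversed pants $\Delta:S^1\to S^1\sqcup S^1$.* We adapt the standard argument that a Frobenius coproduct is determined by the product and counit. Let $\beta=\varepsilon\circ m$, and let $\theta:\varnothing\to S^1\sqcup S^1$ be the bent cylinder. Put
$$B=\Phi(\beta)=\Psi(\beta),\qquad\Theta=\Psi(\theta).$$
Although $\theta$ is not in $\mathrm{Cob}^{\rm in}$, functoriality of $\Psi$ gives the identity
$$(1\otimes B)\circ(\Theta\otimes1)=1$$
in $\mathrm{Bim}$. The relation $(\beta\sqcup1)\circ(1\sqcup\Delta)=m$ holds within $\mathrm{Cob}^{\rm in}$, so we may apply $\Phi$ to it. Therefore
$$\begin{aligned}\Phi(\Delta)&=(1\otimes B\otimes1)\circ(\Theta\otimes\Phi(\Delta))\\&=\big(1\otimes[(B\otimes1)\circ(1\otimes\Phi(\Delta))]\big)\circ(\Theta\otimes1)\\&=(1\otimes\Phi(m))\circ(\Theta\otimes1)\\&=\Psi\big((1\sqcup m)\circ(\theta\sqcup1)\big)=\Psi(\Delta).\end{aligned}$$

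A connected cobordism with at least one input is obtained by merging the inputs with copies of $m$, adding handles $m\circ\Delta$, and then either splitting with copies of $\Delta$ or capping with $\varepsilon$. Hence $m$, $\Delta$, $\varepsilon$ and permutations generate $\mathrm{Cob}^{\rm in}$ as a monoidal category. It follows that $\Phi=\Psi$ on $\mathrm{Cob}^{\rm in}$. ∎

## References

- **[CGPV]** F. Costantino, N. Geer, B. Patureau-Mirand, A. Virelizier, *Non compact (2+1)-TQFTs from non-semisimple spherical categories*, arXiv:2302.04509.
- **[DR]** M. De Renzi, *Non-semisimple extended topological quantum field theories*, Mem. Amer. Math. Soc. 277 (2022), arXiv:1703.07573.
- **[FM]** V. Florens, G. Massuyeau, *A functorial extension of the abelian Reidemeister torsions of three-manifolds*, Enseign. Math. 61 (2015).
- **[FN]** C. Frohman, A. Nicas, *The Alexander polynomial via topological quantum field theory*, CMS Conf. Proc. 12 (1991).
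- **[GY]** N. Geer, M. B. Young, *Three dimensional topological quantum field theory from $U_q(\mathfrak{gl}(1|1))$ and $U(1|1)$ Chern–Simons theory*, arXiv:2210.04286.
- **[Ke]** T. Kerler, *Homology TQFT's and the Alexander–Reidemeister invariant of 3-manifolds via Hopf algebras and skein theory*, arXiv:math/0008204.
- **[KM]** F. Knudsen, D. Mumford, *The projectivity of the moduli space of stable curves I*, Math. Scand. 39 (1976).
- **[Le]** C. Lescop, *A sum formula for the Casson–Walker invariant*, Invent. Math. 133 (1998).
- **[LN]** D. López Neumann, *Twisting Kuperberg invariants via Fox calculus and Reidemeister torsion*, arXiv:1911.02925.
- **[LP]** A. Lauda, H. Pfeiffer, *Open-closed strings: two-dimensional extended TQFTs and Frobenius algebras*, Topology Appl. 155 (2008).
- **[M1]** A. Manion, *On the decategorification of some higher actions in Heegaard Floer homology*, arXiv:2203.00094.
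- **[M2]** A. Manion, *Surface gluing with signs and gradings in decategorified Heegaard Floer theory*, arXiv:2303.02889.
- **[M3]** A. Manion, *Decategorified Heegaard Floer theory and actions of both E and F*, arXiv:2303.06462.
- **[Mi]** V. Mikhaylov, *Analytic torsion, 3d mirror symmetry and supergroup Chern–Simons theories*, arXiv:1505.03130.
- **[MR]** A. Manion, E. Rutter, *A symmetric monoidal Frohman–Nicas TQFT for sutured manifolds*, arXiv:2602.13552.
- **[RW]** I. Runkel, Y. Wang, *Non-semisimple open-closed 3d TFT*, arXiv:2608.08057.
- **[SZ]** V. Shende, P. Zhou, *Topological algebra of symplectic geometry of symmetric powers*, arXiv:2604.01208.
- **[WS]** L. Wester Hansen, M. Shulman, *Constructing symmetric monoidal bicategories functorially*, arXiv:1910.09240.
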